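\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\nH}{H^3_{\mathrm{nr}}}
\newcommand{\QZl}{\mathbb Q_l/\mathbb Z_l}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inv}{inv}

\title{On the third unramified cohomology group\\ of a product of two surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
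We prove that the third unramified cohomology group of $X\times Y$ vanishes when $Y$ is an arbitrary smooth projective surface over a finite field and $X$ belongs to a large class of geometrically $CH_0$-trivial surfaces. This was known, away from the characteristic, when $Y$ is a curve. The result holds at all primes if $X$ is a cubic surface, and at all primes $l\geq 5$ if $X$ is geometrically rational. It becomes false when $Y$ has dimension three.
\end{abstract}

\section{Introduction}

Fix a finite field $\FF$ of characteristic $p$. Unless otherwise stated, curves, surfaces and varieties over $\FF$ are smooth, projective and geometrically integral. For a variety $W$, the group $\nH(W,\QZl(2))$ controls the integral Tate conjecture and Galois descent for cycles of codimension two \cite{CTK}. Pirutka \cite{P} showed that it vanishes for certain products of a surface and a curve. Call a surface $X$ \emph{geometrically $CH_0$-trivial} if $CH_0(X_\Omega)\otimes\QQ=\QQ$ for every algebraically closed field $\Omega\supset\FF$. In the form given to it by Colliot-Th\'el\`ene and Scavia \cite[Th.~1.1]{CTS}, her theorem reads:
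\begin{quote}
\textit{Let $X$ be a geometrically $CH_0$-trivial surface, and let $l\neq p$ be a prime such that $\NS(\bar X)$ has no $l$-torsion. Then $\nH(X\times C,\QZl(2))=0$ for every curve $C$.}
\end{quote}

Later extensions concern threefolds, or one-cycles. Torsion in $\NS(\bar X)$ is allowed in \cite{Sc} under a Galois-theoretic condition. Non-trivial fibrations with geometrically rational or separably rationally connected fibres are treated in \cite{T,TX}, and the cube of the Fermat cubic in \cite{SS2}. In higher dimension the group can be non-zero: see \cite{P2} for dimension five and \cite{SS1} for dimension four. In this note we replace the curve $C$ by an arbitrary surface, and we show that one cannot go on to threefolds.

Let $G=\mathrm{Gal}(\bar\FF/\FF)$ and let $\sigma\in G$ be the Frobenius element. We say that a finitely generated $G$-module $L$ satisfies $(\mathrm E_l)$ if, among the eigenvalues of $\sigma$ on $L\otimes\mathbb C$, those whose order is divisible by $l$ all have orders of the same $l$-adic valuation.

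\begin{theo}\label{main}
Let $X$ and $Y$ be surfaces over $\FF$ and let $l$ be a prime, possibly equal to $p$. Assume:
\begin{itemize}
\item[$\mathrm{(H1)}$] either $X$ is geometrically rational; or $l\neq p$, $X$ is geometrically $CH_0$-trivial and $\NS(\bar X)$ has no $l$-torsion;
\item[$\mathrm{(H2)}$] at least one of the following holds:
\begin{itemize}
\item[$\mathrm{(a)}$] $\NS(\bar X)$ satisfies $(\mathrm E_l)$;
\item[$\mathrm{(b)}$] $X$ is geometrically rational and $l\geq5$;
\item[$\mathrm{(c)}$] $X$ is geometrically rational and $K_X^2\geq3$;
\item[$\mathrm{(d)}$] $\NS(\bar Y)$ satisfies $(\mathrm E_l)$ and has no $l$-torsion.
\end{itemize}
\end{itemize}
Then
$$\nH(X\times Y,\QZl(2))=0.$$
\end{theo}

In cases (a), (b) and (c) nothing is assumed about $Y$. Condition (a) holds if $l^2$ does not divide the order of $\sigma$ on $\NS(\bar X)$. It also holds if the Picard number $\rho(\bar X)$ is less than $l^2$, since its failure requires at least $1+(l-1)+l(l-1)$ eigenvalues. For every surface $Y$, the theorem thus covers:
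\begin{itemize}
\item del Pezzo surfaces of degree at least $3$ and Ch\^atelet surfaces, at all primes;
\item all geometrically rational surfaces, at all primes $l\geq5$;
\item $K3$ surfaces with $\rho(\bar X)=22$, which satisfy (H1) for $l\neq p$ by \cite{F}, at all primes $l\geq5$ other than $p$.
\end{itemize}
Condition (d) holds for $Y=C\times\PP^1$. So Theorem~\ref{main} contains the statement quoted above, and extends it to $l=p$ for geometrically rational surfaces.

\begin{cor}\label{tate}
Let $X_1,\dots,X_n$ be surfaces, each satisfying $\mathrm{(H1)}$ and one of $\mathrm{(a)}$, $\mathrm{(b)}$, $\mathrm{(c)}$. Let $Y$ be any surface and let $W=X_1\times\dots\times X_n\times Y$. Then $\nH(W,\QZl(2))=0$. If $l\neq p$ and $Y$ satisfies the Tate conjecture for divisors over all finite extensions of $\FF$, the cycle map $CH^2(W)\otimes\ZZ_l\to H^4(W,\ZZ_l(2))$ is surjective.
\end{cor}

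The bound on the dimension of $Y$ is optimal.

\begin{theo}\label{counter}
For every odd $p$ there exist a finite field $\FF$ of characteristic $p$, a Ch\^atelet surface $X/\FF$ and a threefold $Y/\FF$ such that
$$\nH(Y,\QQ_2/\ZZ_2(2))\to\nH(X\times Y,\QQ_2/\ZZ_2(2))$$
is not surjective.
\end{theo}

We do not know whether (H2) can be dropped. For geometrically rational $X$, the cases left open are $l=2$ with $K_X^2\leq2$, and $l=3$ with $K_X^2\leq1$. We do not remove the hypothesis on the torsion of $\NS(\bar X)$.

\medskip

In Section~\ref{red} we reduce Theorem~\ref{main} to showing that the invariants of $\Pic\bar X\otimes\Pic\bar Y$ come from cycles defined over $\FF$. When $Y$ is a curve, Lang's theorem writes such an invariant as a sum of norms of products of divisors; this is the mechanism behind \cite{P}. One has such an expression also when $\Pic\bar X$ is a summand of a permutation module (compare \cite{Gi}). For two surfaces it does not exist in general, the basic example being the product of two anti-invariant classes.

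Section~\ref{desc} contains the main argument, which applies to any two surfaces. We realize the given divisor classes as components of fibres of fibrations over curves $D$ and $D'$. These are chosen so that each generic fibre splits a Brauer class with prescribed ramification. The obstruction to descent then comes from $D\times D'$, where class field theory shows that it is a multiple of these Brauer classes. In Section~\ref{fin} we analyse the Picard lattices and conclude. Theorem~\ref{counter} is proved in the appendix.

\subsection{Reminders and notation}

We write $\bar W=W\times_\FF\bar\FF$, and $A\{l\}$ for the $l$-primary torsion of an abelian group $A$. If $x$ is an element of a $G$-set, $G_x$ is its stabilizer and $\kappa(x)$ is the fixed field of $G_x$. We also write $\kappa(x)$ for the residue field of a closed point. For every variety $W$ we have $\Pic W=(\Pic\bar W)^G$, because $\Br\FF=0$.

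\paragraph{Unramified cohomology.}
We use the definitions of \cite[\S1]{CTK}; for $l=p$ they involve the logarithmic Hodge--Witt sheaves. Put
$$\Ob(W)=\mathrm{Coker}\,[CH^2(W)\to CH^2(\bar W)^G],\qquad T(W)=\bigoplus_l H^3(\bar W,\ZZ_l(2))\{l\}.$$
By \cite[Th.~6.8]{CTK} there is an exact sequence of torsion groups, contravariant in $W$,
\begin{equation}\label{ctk}
H^1(G,T(W))\to\mathrm{Ker}\,[\nH(W,\QQ/\ZZ(2))\to\nH(\bar W,\QQ/\ZZ(2))]\to\Ob(W)\to0.
\end{equation}
If $W$ is a surface, then $\nH(W,\QQ/\ZZ(2))$ and $\nH(\bar W,\QQ/\ZZ(2))$ vanish \cite[Prop.~3.1]{CTK}. In particular $\Ob(W)=0$.

\paragraph{The Gersten complex.}
Let $C_\bullet(W)$ be the complex of $G$-modules, in degrees $2,1,0$,
$$K_2\bar\FF(W)\xrightarrow{d_2}\bigoplus_{x\in\bar W^{(1)}}\bar\FF(x)^*\xrightarrow{d_1}\bigoplus_{x\in\bar W^{(2)}}\ZZ.$$
The tame symbol is normalized by $\{f,g\}\mapsto(-1)^{v(f)v(g)}g^{v(f)}/f^{v(g)}$. This complex is contravariant for flat morphisms \cite[\S4]{Rost}. Put $\mathcal Z(W)=\mathrm{Ker}\,d_1$. By Shapiro's lemma and Hilbert's Theorem 90, $H^1(G,C_0(W))$ and $H^1(G,C_1(W))$ vanish. As in \cite{B,CTR}, the composite $\delta$ of two connecting maps therefore gives an exact sequence
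\begin{equation}\label{delta}
0\to\Ob(W)\xrightarrow{\delta}H^2(G,\mathcal Z(W))\to H^2(G,C_1(W)).
\end{equation}

\paragraph{Global fields.}
For a curve $D$, Tsen's theorem gives $\Br\FF(D)=H^2(G,\bar\FF(D)^*)$. The residue of a class $\beta$ at a closed point $x$ is a character $\chi_x$ of $G_x$, and $\inv_x\beta\in\QQ/\ZZ$ is its value on the Frobenius element of $\kappa(x)$. A class is determined by its local invariants, and their sum is zero.

For a surface $B$ we have $H^2(G,C_1(B))=\bigoplus_{Z\in B^{(1)}}\Br\FF(Z)$. Thus $d_2$ induces residue maps
$$\partial_Z:H^2(G,K_2\bar\FF(B))\to\Br\FF(Z).$$
Given $b\in H^2(G,\bar\FF(B)^*)\subset\Br\FF(B)$ and $\theta\in\FF(B)^*$, let $\{b,\theta\}$ be the image of $b$ under $a\mapsto\{a,\theta\}$. Let $\chi_Z$ be the residue of $b$ along $Z$. The formula for the tame symbol gives
\begin{equation}\label{resid}
\partial_Z\{b,\theta\}=
\begin{cases}
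(\chi_Z,\theta|_Z)&\text{if }v_Z(\theta)=0,\\
-v_Z(\theta)\,b|_Z&\text{if }\chi_Z=0.
\end{cases}
\end{equation}

\subsection{Consequences of the first hypothesis}

\begin{prop}\label{cons}
Let $X$ be a surface satisfying $\mathrm{(H1)}$, let $Y$ be a variety of any dimension and let $W=X\times Y$. After tensoring with $\ZZ_{(l)}$:
\begin{itemize}
\item[(i)] $\Pic\bar X$ is free of finite rank, its intersection form is perfect, and the degree identifies $CH^2(\bar X)$ with $\ZZ_{(l)}$;
\item[(ii)] $CH^2(\bar W)=CH^2(\bar Y)\oplus(\Pic\bar X\otimes\Pic\bar Y)\oplus CH^2(\bar X)$;
\item[(iii)] $T(Y)\to T(W)$ is an isomorphism;
\item[(iv)] $\nH(\bar Y,\QQ/\ZZ(2))\to\nH(\bar W,\QQ/\ZZ(2))$ is an isomorphism.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $X$ is geometrically rational. Then $\bar X$ is an iterated blow-up of $\PP^2$ or of a ruled surface over $\PP^1$. The projective bundle and blow-up formulas give (i), (ii) and
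\begin{equation}\label{h3}
H^3(\bar W,\ZZ_l(2))\simeq H^3(\bar Y,\ZZ_l(2))\oplus H^1(\bar Y,\ZZ_l(1))^{\rho(\bar X)}
\end{equation}
(see \cite{Gros} for $l=p$). The group $H^1(\bar Y,\ZZ_l(1))$ is the Tate module of $\Pic\bar Y$, so it has no torsion. This gives (iii). Assertion (iv) is the stable birational invariance of unramified cohomology \cite[\S\S8.5, 8.6]{CHK}.

In the other case we use Kahn's theorem \cite{K}: up to a power of $p$, the torsion order of $\bar X$ is the exponent of the torsion of $\NS(\bar X)$. Fix a point $x\in\bar X$. With coefficients in $\ZZ_{(l)}$, the correspondence $\alpha=\Delta-\bar X\times x$ is then supported on $E\times\bar X$ for some divisor $E$. Hence
$${}^t\alpha\circ\alpha=\Delta-\bar X\times x-x\times\bar X$$
is supported on $E\times E$, and so is a sum of products of divisors $\sum a_i\times b_i$. Letting this identity act on Chow groups gives (i). It follows that the Chow motive of $\bar X$ with coefficients in $\ZZ_{(l)}$ is $\mathbf 1\oplus\mathbb L^{\oplus\rho(\bar X)}\oplus\mathbb L^{\otimes2}$. This gives (ii) and (\ref{h3}), hence (iii). It also gives (iv), through the action of correspondences on unramified cohomology \cite[\S3.1]{CTK}.
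\end{proof}

\section{Cycles of codimension two and reduction to $\Pic\bar X\otimes\Pic\bar Y$}\label{red}

For two varieties $X$ and $Y$, the exterior product defines a $\ZZ_l$-linear map
$$o_{X,Y}:(\Pic\bar X\otimes\Pic\bar Y\otimes\ZZ_l)^G\to\Ob(X\times Y)\{l\}.$$
It commutes with restriction and corestriction along finite extensions of $\FF$. Restriction along an extension of degree prime to $l$ is injective on the target. \emph{To prove that $o_{X,Y}$ kills a given element, we may therefore make finite extensions of degree prime to $l$.}

\begin{prop}\label{reduction}
Let $X$ be a surface satisfying $\mathrm{(H1)}$. Let $Y$ be a variety such that $\nH(Y,\QZl(2))$ and $\nH(\bar Y,\QZl(2))$ vanish. If $o_{X,Y}=0$, the corresponding two groups vanish for $W=X\times Y$.
\end{prop}

\begin{proof}
The assertion over $\bar\FF$ is Proposition~\ref{cons}(iv). Compare the $l$-primary parts of (\ref{ctk}) for $Y$ and for $W$. By Proposition~\ref{cons}(iii), the first map for $W$ factors through $\nH(Y,\QZl(2))=0$. Thus $\nH(W,\QZl(2))=\Ob(W)\{l\}$.

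Now use the decomposition of Proposition~\ref{cons}(ii). The invariants of the first summand descend to $\FF$, because $\Ob(Y)\{l\}=0$ by (\ref{ctk}). Those of the second descend by hypothesis. The third descends because $X$ has a zero-cycle of degree one, by the Lang--Weil estimates.
\end{proof}

\section{Components of fibres and reduction to a product of curves}\label{desc}

\subsection{Notation and statement}

Let $\Sigma\to\Pi$ be a surjection of non-empty finite $G$-sets, with fibres $\Sigma_x$. Let $V(\Sigma/\Pi)$ be the quotient of $\ZZ[\Sigma]$ by the relations
$$\sum_{s\in\Sigma_x}s=\sum_{s\in\Sigma_{x'}}s\qquad(x,x'\in\Pi).$$
We call such a $G$-module \emph{fibral}. It is an extension of $\bigoplus_x\ZZ[\Sigma_x]/\ZZ$ by $\ZZ$, so it has no torsion. Permutation modules are fibral: take for $\Pi$ a point.

In this section $X$ and $Y$ are arbitrary surfaces and $l$ is any prime. We prove the following.

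\begin{prop}\label{key}
Let $V$ and $V'$ be fibral $G$-modules, and let $\lambda:V\to\Pic\bar X$ and $\lambda':V'\to\Pic\bar Y$ be equivariant maps. Then for every $\phi\in(V\otimes V')^G$ we have
$$o_{X,Y}\big((\lambda\otimes\lambda')(\phi)\big)=0.$$
\end{prop}

Write $V=V(\Sigma/\Pi)$ and $V'=V(\Sigma'/\Pi')$. We make three normalizations on $(V,\lambda)$, and the same ones on $(V',\lambda')$.
\begin{itemize}
\item[(N1)] \emph{The cardinality of each orbit in $\Sigma$ is a power of $l$.} This holds after an extension of degree prime to $l$. Further such extensions do not change the orbits.
\item[(N2)] \emph{There is a fixed point $*\in\Pi$ whose fibre has one element.} Adjoining such a point to $\Sigma$ and $\Pi$ does not change $V$.
\item[(N3)] \emph{Each $\lambda(s)$ is very ample.} Let $n$ be a positive common multiple of the $|\Sigma_x|$. Define $\epsilon:V\to\ZZ$ by $\epsilon(s)=n/|\Sigma_x|$ for $s\in\Sigma_x$, and replace $\lambda$ by $\lambda+\epsilon H$ with $H\in\Pic X$ sufficiently ample. This changes $(\lambda\otimes\lambda')(\phi)$ by an element of $H\otimes(\Pic\bar Y)^G$, which is killed by $o_{X,Y}$.
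\end{itemize}
The class $\mathcal M=\sum_{s\in\Sigma_x}\lambda(s)$ is independent of $x$ and lies in $\Pic X$. For $x\in\Pi$, let $e_x$ be the smallest cardinality of an orbit of $G_x$ in $\Sigma_x$. By (N1), it divides $[\kappa(s):\kappa(x)]$ for all $s\in\Sigma_x$.

\subsection{A fibration that splits a ramified Brauer class}

\begin{lem}\label{fibration}
After an extension of $\FF$ of degree prime to $l$, there exist a curve $D$, an equivariant injection $\Pi\hookrightarrow D(\bar\FF)$, a surface $\mathcal X$, a flat morphism $\pi:\mathcal X\to D$, a morphism $h:\mathcal X\to X$ and a class $\beta\in\Br\FF(D)\{l\}$ with the following properties.
\begin{itemize}
\item[(i)] For $x\in\Pi$ we have $\pi^*x=\sum_{s\in\Sigma_x}E_s$, where the $E_s$ are distinct prime divisors on $\bar{\mathcal X}$, indexed equivariantly by $\Sigma$, and $h_*E_s$ has class $\lambda(s)$. For every $x\in D(\bar\FF)$, the divisor $h_*\pi^*x$ has class $\mathcal M$.
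\item[(ii)] The image of $\beta$ in $\Br\FF(\mathcal X)$ is zero.
\item[(iii)] For $x\in\Pi$, the element $\inv_x\beta$ has order $e_x$.
\end{itemize}
\end{lem}

These properties are preserved by further extensions of degree prime to $l$.

\begin{proof}
\emph{A family over $\PP^1$.} The equivariant families of divisors $E_s\in|\lambda(s)|$ are the rational points of an $\FF$-form of $\prod_s|\lambda(s)|$. By Bertini's theorem, those for which the $E_s$ are smooth, connected and distinct form a dense open set. By Lang--Weil, this set has a rational point after an extension of degree prime to $l$. After another such extension, we can embed $\Pi$ equivariantly in $\mathbb A^1(\bar\FF)$, and we can choose $g\in H^0(X,\mathcal M)$ which vanishes at no intersection point of two distinct $E_s$.

Choose equations $f_x\in H^0(\bar X,\mathcal M)$ of the divisors $\sum_{s\in\Sigma_x}E_s$, equivariantly in $x$. By interpolation there is $f(t)\in H^0(X,\mathcal M)[t]$ with
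$$f(t)\equiv f_x+(t-x)g\pmod{(t-x)^2}\qquad(x\in\Pi).$$
It defines a morphism $\PP^1\to|\mathcal M|$, hence a flat family of divisors $\mathcal X_0\subset X\times\PP^1$. By the choice of $g$, the scheme $\mathcal X_0$ is smooth over $\FF$ along the fibres above $\Pi$. The fibre at $*$ is smooth and geometrically connected. So the same holds for the generic fibre $C$ over $K=\FF(t)$. Let $\gamma$ be its genus.

\emph{Local points of the Picard scheme.} For every field $K'\supset K$ there is an exact sequence
\begin{equation}\label{picbr}
\Pic C_{K'}\to\Pic_{C/K}(K')\xrightarrow{\alpha}\Br K'\to\Br C_{K'}.
\end{equation}
Let $x\in\Pi$, and let $K_x=\kappa(x)((t-x))$ be the completion of $K$, with ring of integers $\OO_x$. Let $\chi$ be a character of $G_x$ of order $e_x$, and let $b_x=(\chi,t-x)\in\Br K_x$. This class has order $e_x$. We claim that $b_x=\alpha(P_x)$ for a point $P_x$ of degree $\gamma-1$. This is a case of results of Roquette and Lichtenbaum \cite{Li}; we give the argument.

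The scheme $\mathcal X_0\times_{\PP^1}\mathrm{Spec}\,\OO_x$ is regular. The field of constants of each component of its special fibre splits $\chi$. So $b_x$ is unramified on this scheme, and by purity in dimension two it lies in its Brauer group. Now a regular, projective and flat relative curve over a complete discrete valuation ring with finite residue field has trivial Brauer group \cite[Th.~10.3.1]{CTSk}. By (\ref{picbr}), $b_x=\alpha(P_x)$ for some $P_x\in\Pic_{C/K}(K_x)$.

The two cohomology spaces of $P_x$ are vector spaces twisted by $b_x$, so their dimensions are divisible by $e_x$. By Riemann--Roch, $\deg P_x\equiv\gamma-1\pmod{e_x}$. Choose $s\in\Sigma_x$ with $[\kappa(s):\kappa(x)]=e_x$. The part of $E_s$ in the smooth locus of the fibre has a zero-cycle of degree one over $\kappa(s)$. By Hensel's lemma it lifts to a divisor of degree $e_x$ on $C_{K_x}$. Adding a multiple of this divisor to $P_x$ proves the claim.

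\emph{Base change.} The $K$-variety $Z=\Pic^{\gamma-1}_{C/K}$ is smooth and geometrically integral. On $Z(K_x)$ the map $\alpha$ is the evaluation of a class in $\Br Z$, so it is locally constant. Hence $\Omega_x=\{P\in Z(K_x):\alpha(P)=b_x\}$ is open and non-empty. By Moret-Bailly's theorem \cite[Th.~1.3]{MB}, there are a finite extension $K'/K$, totally split at the places of $\Pi$, and a point $P\in Z(K')$ whose image under each $K$-embedding $K'\to K_x$ lies in $\Omega_x$.

Let $D$ be the smooth projective model of $K'$. Choose one place of $K'$ above each place of $\Pi$. This embeds $\Pi$ in $D(\bar\FF)$. The point $*$ is rational, so $D$ is geometrically integral. Let $\beta$ be the $l$-primary part of $\alpha(P)$. Let $\mathcal X$ be a projective resolution of the integral scheme $\mathcal X_0\times_{\PP^1}D$ which is an isomorphism over the smooth locus. Since $D\to\PP^1$ is \'etale at the points of $\Pi$, (i) holds. Property (ii) follows from (\ref{picbr}), and (iii) holds by construction.
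\end{proof}

\subsection{The obstruction comes from the base}

Apply Lemma~\ref{fibration} to $(X,V,\lambda)$ and to $(Y,V',\lambda')$. Denote the second set of data by $D',\mathcal Y,\pi',h',\beta'$. Put
$$B=D\times D',\qquad\mathcal W=\mathcal X\times\mathcal Y,\qquad\varpi=\pi\times\pi':\mathcal W\to B.$$
A \emph{line} of $B$ is a divisor $x\times D'$ or $D\times y$, where $x\in D$ and $y\in D'$ are closed points.

\begin{lem}\label{vertical}
There exist $z\in CH^2(\bar{\mathcal W})^G$ and $\xi\in H^2(G,K_2\bar\FF(B))$ such that:
\begin{itemize}
\item[(i)] $(h\times h')_*z$ is the class of $(\lambda\otimes\lambda')(\phi)$;
\item[(ii)] $\delta(z)$ is the image of $\varpi^*\xi$ in $H^2(G,\mathcal Z(\mathcal W))$;
\item[(iii)] $\partial_Z\xi=0$ unless $Z$ is a line;
\item[(iv)] $\partial_{x\times D'}\xi$ is split by the extension of $\kappa(x)$ whose degree is the order of $\inv_x\beta$, and likewise for $\partial_{D\times y}\xi$ and $\inv_y\beta'$.
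\end{itemize}
\end{lem}

\begin{proof}
Let $P\subset\Div\bar{\mathcal X}$ be the free group on the $E_s$ and on the fibres $\pi^*x$ with $x\notin\Pi$. Let $A=\bar\FF(D)^*$, and let $\widetilde V$ be the cokernel of $\dv\circ\pi^*:A\to P$. Since $V=P/\pi^*\Div^0\bar D$, we have an exact sequence
$$0\to J\to\widetilde V\to V\to0,\qquad J=\Pic^0\bar D.$$
Define $P',A',\widetilde V',J'$ in the same way. The groups $J$ and $J'$ are torsion and divisible, so $J\otimes J'=0$. Hence the kernel of $\widetilde V\otimes\widetilde V'\to V\otimes V'$ is $(J\otimes V')\oplus(V\otimes J')$. This is the group of $\bar\FF$-points of an abelian variety over $\FF$. By Lang's theorem, $\phi$ lifts to $\widetilde\phi\in(\widetilde V\otimes\widetilde V')^G$. Let $z$ be the image of $\widetilde\phi$ in $CH^2(\bar{\mathcal W})$. Then (i) follows from Lemma~\ref{fibration}(i).

Consider the tensor product complex
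$$Q_\bullet:\qquad A\otimes A'\to(P\otimes A')\oplus(A\otimes P')\to P\otimes P',$$
for which $H_0(Q_\bullet)=\widetilde V\otimes\widetilde V'$. Exterior products define a morphism $Q_\bullet\to C_\bullet(\mathcal W)$. It sends $f\otimes g$ to $\{f,g\}$, it sends $E\otimes g$ to the function $g$ on $E\times\bar{\mathcal Y}$ (and symmetrically), and it sends $E\otimes E'$ to $E\times E'$.

Let $\mathcal Z_Q=\mathrm{Ker}(Q_1\to Q_0)$. The two connecting maps send $\widetilde\phi$ to a class in $H^2(G,\mathcal Z_Q)$. This class maps to $\delta(z)$, and it dies in $H^2(G,Q_1)$. The maps $A\to P$ and $A'\to P'$ have torsion kernels, so $Q_\bullet\otimes\QQ$ is exact in positive degrees. Thus $Q_2\to\mathcal Z_Q$ has torsion kernel and cokernel. As $G$ has cohomological dimension one, our class lifts to $\eta\in H^2(G,A\otimes A')$. Let $\xi$ be the image of $\eta$ in $H^2(G,K_2\bar\FF(B))$. Then (ii) holds.

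The residues of $\xi$ are given by the image of $\eta$ in
$$H^2(G,\Div\bar D\otimes A')\oplus H^2(G,A\otimes\Div\bar D')=\bigoplus_x\Br\kappa(x)(D')\oplus\bigoplus_y\Br\kappa(y)(D).$$
This proves (iii). Since $\eta$ dies in $H^2(G,Q_1)$, the first component is killed by the map induced by $\pi^*:\Div\bar D\to P$. For $x\notin\Pi$, this says that $\partial_{x\times D'}\xi=0$. For $x\in\Pi$ the fibre is reduced, so it says that $\partial_{x\times D'}\xi$ is split by $\kappa(s)$ for each $s\in\Sigma_x$. By Lemma~\ref{fibration}(iii) and symmetry, we obtain (iv).
\end{proof}

\subsection{Removing the residues}

The next lemma is a variant, for classes split by $\bar\FF$, of the local-global principle of Parimala and Suresh \cite{PS}. In this case there is a direct proof, valid also for $l=p$. The use of one auxiliary point, controlled by reciprocity, is the classical device found for instance in \cite{Sal}.

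Let $b\in H^2(G,\bar\FF(B)^*)$ be the sum of the pull-backs of $\beta$ and $\beta'$.

\begin{lem}\label{residues}
There exists $\theta\in\FF(B)^*$ such that $\partial_Z\xi=\partial_Z\{b,\theta\}$ for all $Z\in B^{(1)}$.
\end{lem}

\begin{proof}
Choose non-empty finite sets of closed points $S\subset D$ and $S'\subset D'$ outside which $\beta$ and $\beta'$ are unramified. Put $R=(S\times D')\cup(D\times S')$, and call the points of $S\times S'$ \emph{corners}. For a closed point $w\in B$ above $x\in D$ and $y\in D'$, put
$$\rho_w=[\kappa(w):\kappa(x)]\inv_x\beta,\qquad\rho'_w=[\kappa(w):\kappa(y)]\inv_y\beta',$$
$$r_w=\inv_w(\partial_{x\times D'}\xi)=-\inv_w(\partial_{D\times y}\xi).$$
The last equality follows from $d_1d_2=0$ and Lemma~\ref{vertical}(iii).

Let $\chi_x$ be the residue of $\beta$ at $x$. By Lemma~\ref{vertical}(iv), $\partial_{x\times D'}\xi$ is a cyclic class $(\chi_x,g)$. So $r_w\in\ZZ\rho_w$, and in the same way $r_w\in\ZZ\rho'_w$. In particular $r_w=0$ if $w$ is not a corner. Moreover $\partial_Z\xi=0$ if $Z\not\subset R$.

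\emph{Local models.} Let $w$ be a corner. Since $\rho_w$ and $\rho'_w$ are $l$-primary, one is a multiple of the other. So there are coprime positive integers $m_w,n_w$, one of them equal to $1$, such that $m_w\rho_w=-n_w\rho'_w$ generates $\ZZ\rho_w\cap\ZZ\rho'_w$. Choose $c_w>0$ with
\begin{equation}\label{corner}
r_w=c_wm_w\rho_w=-c_wn_w\rho'_w.
\end{equation}
Let $u$ and $v$ be uniformizers at $x$ and $y$. They generate the maximal ideal $\mathfrak m_w$. Put
$$\theta_w=u^{c_wn_w}-v^{c_wm_w}.$$
Fix an integer $k$ larger than all the $c_wm_w$ and $c_wn_w$. Fix $N>0$ killing $\beta$ and $\beta'$, and an effective ample divisor $H$ on $B$ which avoids the corners.

\emph{Construction of $\theta$.} We claim that for large $n$ there is a section
$$\theta\in H^0(B,\OO(nNH))\subset\FF(B)$$
such that:
\begin{itemize}
\item[(1)] $\theta\equiv\theta_w\pmod{\mathfrak m_w^k}$ at every corner $w$;
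\item[(2)] on each line $\Lambda\subset R$, this section has exactly one zero $q_\Lambda$ outside the corners, and this zero is simple.
\end{itemize}

On $\Lambda$, choose a function $\psi$ congruent to $\theta_w|_\Lambda$ modulo $\mathfrak m_w^k$ at each corner $w\in\Lambda$. The divisor
$$\dv\psi+nNH|_\Lambda-\sum_{w\text{ corner}}v_w(\psi)\,w$$
avoids the corners, and its degree tends to infinity with $n$. By Dirichlet's theorem for function fields \cite[Ch.~9]{Rosen}, every ray class modulo $\sum_wk\,w$ of large enough degree contains a closed point. So for large $n$ we can multiply $\psi$ by a function congruent to $1$ modulo $\sum_wk\,w$ so that this divisor becomes a closed point $q_\Lambda$.

The resulting sections on the lines and the jets $\theta_w$ are compatible. Indeed, near a corner they are the restrictions of one function of the form $\theta_w+u^ka+v^ka'$. They therefore define a section of $\OO(nNH)$ on the union of $R$ and of the subschemes $\mathrm{Spec}\,\OO_{B,w}/\mathfrak m_w^k$. This union does not depend on $n$. By Serre's vanishing theorem, the section lifts to $B$ for large $n$. This proves the claim.

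\emph{Residues along $R$.} Let $\Lambda=x\times D'$ with $x\in S$. By (\ref{resid}), $\partial_\Lambda\{b,\theta\}=(\chi_x,\theta|_\Lambda)$. By (1) and (\ref{corner}), its invariant at a corner $w$ is $r_w$. At a point other than the corners and $q_\Lambda$, the valuation of $\theta|_\Lambda$ is divisible by $N$, so the invariant is zero. Thus $\partial_\Lambda\{b,\theta\}$ and $\partial_\Lambda\xi$ have the same invariants away from $q_\Lambda$. By reciprocity they are equal. Comparing their invariants at $q_\Lambda$ gives
\begin{equation}\label{extra}
\rho_{q_\Lambda}=0.
\end{equation}
The lines $D\times y$ are treated in the same way, and for them $\rho'_{q_\Lambda}=0$.

\emph{Other residues.} Let $Z\not\subset R$. By (\ref{resid}) we must show that $v_Z(\theta)\,b|_Z=0$. If the section $\theta$ does not vanish on $Z$, then $N$ divides $v_Z(\theta)$ and we are done. Suppose that it does vanish on $Z$. We show that all local invariants of $b|_Z$ are zero.

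Let $\nu$ be a place of $\FF(Z)$, with centre $w\in B$. If $w\notin R$, then $b$ is unramified near $w$. If $w=q_\Lambda$, the invariant is a multiple of $\rho_w$ or of $\rho'_w$, according to the direction of $\Lambda$, and it vanishes by (\ref{extra}). By (2), the only other possibility is that $w$ is a corner. Then
$$\inv_\nu(b|_Z)=[\kappa(\nu):\kappa(w)]\big(\nu(u)\rho_w+\nu(v)\rho'_w\big).$$
By (1), we have $\nu(\theta_w)\geq k\min(\nu(u),\nu(v))$. By the choice of $k$, this forces the two monomials of $\theta_w$ to have the same valuation. Hence $(\nu(u),\nu(v))$ is an integer multiple of $(m_w,n_w)$, and the invariant is zero.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Let $z$, $\xi$ and $\theta$ be as in Lemmas~\ref{vertical} and~\ref{residues}. The image of $\xi-\{b,\theta\}$ in $H^2(G,\mathcal Z(B))$ dies in $H^2(G,C_1(B))$. Since $B$ is a surface, $\Ob(B)=0$, so this image is zero by (\ref{delta}).

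Pull back along the flat morphism $\varpi$. We find that $\delta(z)$ is the image of $\{\varpi^*b,\theta\}$. But $\varpi^*b=0$ in $H^2(G,\bar\FF(\mathcal W)^*)\subset\Br\FF(\mathcal W)$, by Lemma~\ref{fibration}(ii). Hence $\delta(z)=0$, and by (\ref{delta}) the class $z$ comes from $CH^2(\mathcal W)$. Pushing forward by $h\times h'$, we see that the class of $(\lambda\otimes\lambda')(\phi)$ comes from $CH^2(X\times Y)$. All the extensions of $\FF$ that we made have degree prime to $l$, so the proposition follows.\qed

\section{End of the proof of Theorem \ref{main}}\label{fin}

By Proposition~\ref{reduction}, it remains to show that $o_{X,Y}=0$ under (H1) and (H2).

A \emph{lattice} will be a free $\ZZ_l$-module of finite rank on which $G$ acts through a finite quotient. We call it \emph{admissible} if it is a direct summand of a finite sum of modules $\Ind_U^G(V\otimes\ZZ_l)$, where $U\subset G$ is open and $V$ is a fibral $U$-module. We need three lemmas.

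\begin{lem}\label{adm}
Let $X$ and $Y$ be surfaces, let $M$ and $M'$ be admissible lattices, and let $M\to\Pic\bar X\otimes\ZZ_l$ and $M'\to\Pic\bar Y\otimes\ZZ_l$ be equivariant $\ZZ_l$-linear maps. Then $o_{X,Y}$ kills the image of $(M\otimes_{\ZZ_l}M')^G$.
\end{lem}

\begin{proof}
We may assume that $M=\Ind_U^G(V\otimes\ZZ_l)$ and $M'=\Ind_{U'}^G(V'\otimes\ZZ_l)$. Since $G$ is abelian, Mackey's formula writes $M\otimes M'$ as a sum of modules $\Ind_{U\cap U'}^G(V\otimes\tau V'\otimes\ZZ_l)$ with $\tau\in G$. Their invariants are corestrictions from $U\cap U'$, and $V$ and $\tau V'\simeq V'$ are fibral for this subgroup. So we may assume that $U=U'=G$.

By flatness of $\ZZ_l$, the two maps are $\ZZ_l$-linear combinations of equivariant maps $V\to\Pic\bar X$ and $V'\to\Pic\bar Y$, and $(M\otimes M')^G=(V\otimes V')^G\otimes\ZZ_l$. Now apply Proposition~\ref{key}.
\end{proof}

Let $\Phi_n$ be the $n$-th cyclotomic polynomial. For $k\geq1$, let
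$$M_k=\ZZ_l[T]/((T-1)\Phi_{l^k}(T)),$$
with $\sigma$ acting as $T$.

\begin{lem}\label{cyclo}
A lattice $M$ killed by $(\sigma-1)\Phi_{l^k}(\sigma)$ for some $k\geq1$ is admissible.
\end{lem}

\begin{proof}
We follow the usual classification of lattices over a group of prime order. The quotient $M/M^G$ is a free module over the discrete valuation ring $O_k=\ZZ_l[T]/(\Phi_{l^k})$. As an extension of $M/M^G$ by $M^G$, the module $M$ is given by a matrix with entries in
$$\mathrm{Ext}^1_{\ZZ_l[T]}(O_k,\ZZ_l)=\ZZ_l/\Phi_{l^k}(1)=\ZZ/l.$$
Changes of bases make this matrix diagonal, with entries $0$ or $1$. So $M$ is a sum of copies of $\ZZ_l$, of $O_k$, and of the non-split extension $M_k$.

The trivial module $\ZZ$ is fibral. We have $M_k=V\otimes\ZZ_l$, where $V$ is the fibral module of the surjection $\ZZ/l^k\to\ZZ/l^{k-1}$. If $\Pi$ consists of two fixed points and each fibre is an orbit of length $l$, then
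$$V(\Sigma/\Pi)\simeq\ZZ[T]/(T^l-1)\oplus\ZZ[T]/(\Phi_l).$$
Hence $O_1$ is admissible. Finally, $O_k$ is induced from the lattice $O_1$ of the subgroup of index $l^{k-1}$.
\end{proof}

In particular, if $\sigma$ has $l$-power order on $\NS(\bar X)\otimes\ZZ_l$, and this module has no torsion, then condition $(\mathrm E_l)$ makes it admissible.

\begin{lem}\label{rational}
Let $X$ be a geometrically rational surface such that $\sigma$ has $l$-power order on $L=\Pic\bar X$. If $l\geq5$ or $K_X^2\geq3$, then $L\otimes\ZZ_l$ is admissible.
\end{lem}

\begin{proof}
A contraction over $\FF$ removes a permutation summand from $L$ and increases $K_X^2$. So we may assume that $X$ is minimal. We use the following facts \cite{I,MT}.
\begin{itemize}
\item Either $X$ is a del Pezzo surface and $L^G$ has rank one, or $X$ is a conic bundle and $L^G$ has rank two. In the second case, the components of each singular fibre are conjugate, and $K_X^2\neq3$.
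\item If $K_X^2\geq5$, then $X$ is $\FF$-rational, since it has a rational point. Hence $L$ is stably a permutation module.
\end{itemize}

If $l$ is odd, a minimal conic bundle has no singular fibre. So for $l\geq5$ we have $\rho(\bar X)\leq9<l^2$, and $(\mathrm E_l)$ holds. If $K_X^2\geq5$, the second fact concludes. If $K_X^2\geq3$ and $l=3$, then $\rho(\bar X)\leq7<9$, and $(\mathrm E_3)$ holds. If $l=2$ and $K_X^2=3$, then $X$ is a cubic surface and $\sigma$ fixes one of its $27$ lines, which contradicts minimality.

There remains the case $l=2$, $K_X^2=4$. Up to the sign of the form, $K_X^\perp$ is the root lattice $D_5\subset\bigoplus_{i=1}^5\ZZ\varepsilon_i$, and $L/\ZZ K_X$ is its dual $D_5^*$, which contains it with index $4$. The element $\sigma$ lies in the Weyl group. It is thus a signed permutation with an even number of negative cycles, and the length of each cycle is a power of $2$. A negative cycle of length $m$ has characteristic polynomial $T^m+1$. The number of positive cycles is $\mathrm{rk}\,L^G-1$.

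Suppose that $X$ is a conic bundle. The class of a fibre projects to a vector $\pm\varepsilon_i$, so the positive cycle has length one. The negative cycles then have lengths $(2,2)$ or $(1,1,1,1)$, and $(\mathrm E_2)$ holds.

Suppose that $L^G$ has rank one. All cycles are negative, with lengths $(4,1)$ or $(2,1,1,1)$. Let $r$ be their number. The subgroup $(\sigma-1)L=(\sigma-1)D_5^*$ has index $2^r$ in $D_5^*$, hence index $2^{r-2}$ in $D_5$. So the module of coinvariants $L_G$ is the sum of $\ZZ$ and of a group of order $2^{r-2}$.

For the type $(4,1)$ we get $L_G=\ZZ$. By Nakayama's lemma $L\otimes\ZZ_2$ is a cyclic $\ZZ_2[\sigma]$-module, so it is $\ZZ_2[T]/((T^2-1)(T^4+1))$. This is induced from the lattice $M_2$ of the subgroup of index two.

For the type $(2,1,1,1)$, say $\sigma\varepsilon_i=-\varepsilon_i$ for $i=3,4,5$. The vectors $\varepsilon_3-\varepsilon_4$ and $\varepsilon_4-\varepsilon_5$ span a sublattice of discriminant $3$. It gives an orthogonal summand $O_1^2$ of $L\otimes\ZZ_2$, which accounts for all the torsion of the coinvariants. Its complement is therefore cyclic, with characteristic polynomial $T^4-1$. It is a permutation module.
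\end{proof}

We can now prove the theorem. After an extension of degree prime to $l$, we may assume that $\sigma$ has $l$-power order on $\NS(\bar X)$ and on $\NS(\bar Y)$. This preserves the hypotheses. Put $M=\Pic\bar X\otimes\ZZ_l$, and let $\phi\in(M\otimes\Pic\bar Y)^G$.

In cases (a), (b) and (c), the lattice $M$ is admissible by Lemmas~\ref{cyclo} and~\ref{rational}. By Proposition~\ref{cons}(i) it is self-dual. So $\phi$ corresponds to an equivariant map $\mu:M\to\Pic\bar Y\otimes\ZZ_l$. More precisely $\phi=(1\otimes\mu)(c)$, where $c\in(M\otimes M)^G$ corresponds to the identity of $M$. Lemma~\ref{adm} gives $o_{X,Y}(\phi)=0$.

In case (d), the lattice $M'=\NS(\bar Y)\otimes\ZZ_l$ and its dual are admissible by Lemma~\ref{cyclo}. Let $J=\Pic^0\bar Y$. By Lang's theorem, $H^1(G,M'^\vee\otimes J)=0$. So $\Pic\bar Y\otimes\ZZ_l\simeq M'\oplus J\{l\}$ as $G$-modules. Write $\phi=\phi_1+\phi_2$ accordingly.

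The element $\phi_1$ is an equivariant map $M'^\vee\to M$. It is thus the image of the identity element of $(M'^\vee\otimes M')^G$, and Lemma~\ref{adm} applies. For $\phi_2$ we use Lang's theorem, as in \cite{P}. This element is an $l$-primary rational point of the abelian variety $(\NS(\bar X)/\mathrm{tors})\otimes J$. So it is the norm of an $l$-primary point over a finite extension $\FF'$ that splits $M$. Such a point lies in $M\otimes J(\FF')$, so it is a combination of products of divisors defined over $\FF'$. Hence $o_{X,Y}(\phi_2)=0$.\qed

\begin{proof}[Proof of Corollary \ref{tate}]
Put $Y'=X_2\times\dots\times X_n\times Y$. The $X_j$ have trivial Albanese varieties, so $\Pic\bar Y'$ is the sum of the Picard groups of the factors. We have just shown that $o_{X_1,X_j}$ and $o_{X_1,Y}$ vanish. Hence $o_{X_1,Y'}=0$, and the first assertion follows from Proposition~\ref{reduction} by induction on $n$.

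By \cite[Th.~2.2]{CTK}, the torsion of the cokernel of the cycle map is a quotient of $\nH(W,\QZl(2))$, so it is zero. Under the hypothesis on $Y$, the K\"unneth formula shows that $H^4(W,\QQ_l(2))=H^4(\bar W,\QQ_l(2))^G$ is spanned by algebraic classes. So the cokernel is finite, hence zero.
\end{proof}

\section*{Appendix: a counterexample with $Y$ of dimension three}

We prove Theorem~\ref{counter}. The obstruction is a $K$-theoretic relative of the Steenrod operations used in \cite{SS1}. Varieties of a similar kind appear in \cite{BO}.

\paragraph{The threefold.}
Let $p$ be odd. Take $\FF$ large enough to contain $\zeta$ with $\zeta^4=-1$, and put $i=-\zeta^2$. Let $S$ be the double cover of $\PP^1\times\PP^1$ given by
$$w^2=x^4y^4-ix^4+iy^4-1.$$
Its branch curve is the inverse image, under $(s,t)=(x^4,y^4)$, of the curve $(s+i)(t-i)=2$. The latter is smooth of bidegree $(1,1)$ and avoids $\{0,\infty\}^2$. So the branch curve is smooth, and $S$ is a $K3$ surface with regular $2$-form $\omega=dx\wedge dy/w$.

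Consider the commuting automorphisms
$$\iota(x,y,w)=(-x,-y,-w),\qquad g(x,y,w)=(y,\,1/x,\,\zeta w/x^2).$$
The involution $\iota$ has no fixed point and $\iota^*\omega=-\omega$; the quotient $S/\iota$ is an Enriques surface in Horikawa's model. The automorphism $g$ has order $8$, and $g^*\omega=\zeta^{-1}\omega$.

Enlarging $\FF$, choose an elliptic curve $E$ with a rational point $\tau$ of order $8$, such that the $4$-torsion of $E'=E/\langle\tau\rangle$ is rational. Put
$$\widetilde Y=(S\times E)/\langle(g,\tau)\rangle,\qquad Y=\widetilde Y/\iota,$$
and let $f:Y\to E'$ be the projection. The double cover $\widetilde Y\to Y$ is \'etale. The direct image of its structure sheaf is $\OO_Y\oplus\mathcal L$, with $\mathcal L^{\otimes2}\simeq\OO_Y$. We have
$$Rf_*\OO_Y=\OO_{E'},\qquad Rf_*\mathcal L=\mathcal N[-2].$$
Here $\mathcal N$ is the line bundle attached to the cover $E\to E'$ and to the character of $\langle g\rangle$ on $H^2(S,\OO_S)$. This character is faithful, so $\mathcal N$ has order $8$ in $\Pic\bar E'$.

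We write $F^j$ for the filtration of $K_0$ by codimension of support. We use the ring homomorphism $CH^*\to\mathrm{gr}_F^*K_0$, which is compatible with flat pull-back and proper push-forward, and the identification $F^1/F^2=\Pic$ (see \cite[Ch.~15]{Fu}).

\begin{lem}\label{nok}
There is no $u\in K_0(\bar Y)$ of rank zero with $\det u=\mathcal L$ and $u+\sigma u=0$.
\end{lem}

\begin{proof}
Put $e=[\mathcal L]-1$, so that $e^2=-2e$. Consider the equivariant homomorphism
$$\Psi:K_0(\bar Y)\to\Pic\bar E',\qquad\Psi(a)=\det Rf_*(ae).$$
We have $\Psi(e)=\mathcal N^{-2}$. If $u$ exists, then $u=e+a$ with $a\in F^2$. Now $2ae=-ae^2$ lies in $F^4=0$. So $\Psi(u)^{\otimes2}=\mathcal N^{-4}$, and $\Psi(u)$ has order $4$. In particular $\Psi(u)$ is fixed by $\sigma$. Then $\Psi(u)^{\otimes2}=\Psi(u+\sigma u)$ is trivial, a contradiction.
\end{proof}

\paragraph{The surface.}
Let $X$ be the Ch\^atelet surface
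$$y^2-az^2=\prod_{j=1}^4(t-t_j),$$
where $a\in\FF^*$ is not a square and the $t_j\in\FF$ are distinct. Let $E_j$ be one geometric component of the fibre at $t_j$. The classes $c=E_1-E_2$ and $c'=E_1-E_3$ in $\Pic\bar X$ satisfy
$$\sigma c=-c,\qquad\sigma c'=-c',\qquad c\cdot c'=-1.$$
Choose $v\in K_0(\bar X)$ of rank zero, with determinant $c'$ and Euler characteristic zero. On a rational surface these three invariants determine a class in $K_0$. Hence $v+\sigma v=0$.

\paragraph{Conclusion.}
Put $W=X\times Y$. The class $c\times\mathcal L\in CH^2(\bar W)$ is killed by $2$, so it is invariant. Suppose that the map of Theorem~\ref{counter} is surjective. By (\ref{ctk}) and Proposition~\ref{cons}(iv), $\Ob(Y)\{2\}\to\Ob(W)\{2\}$ is then surjective. So there is a cycle $Z$ on $W$, defined over $\FF$, whose class on $\bar W$ is $c\times\mathcal L+\mathrm{pr}_Y^*y$ for some $y\in CH^2(\bar Y)$.

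Let $[\OO_Z]\in F^2K_0(\bar W)$ be the corresponding combination of structure sheaves. It is invariant. Put
$$u=\mathrm{pr}_{Y*}\big([\OO_Z]\cdot\mathrm{pr}_X^*v\big)\in F^1K_0(\bar Y).$$
Then $u+\sigma u=0$. The class of $u$ in $F^1/F^2=\Pic\bar Y$ is
$$\mathrm{pr}_{Y*}(Z\cdot\mathrm{pr}_X^*c')=\mathcal L^{\otimes(c\cdot c')}=\mathcal L.$$
This contradicts Lemma~\ref{nok}.\qed

\end{document}
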